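\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sl}{\mathrm{Sl}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Generators of a semi-simple Lie group via zeros of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected semi-simple Lie group with finite center. For three
families of semi-simple subgroups $G_1\subset G$, theorems of dos Santos and
San Martin state that a set which contains $G_1$ and generates a Zariski dense
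subgroup must generate $G$ as a semigroup. We give a short proof of all three
theorems, using neither control sets nor algebraic topology. For real groups
the tools are the Bruhat decomposition and the intermediate value theorem. For
complex groups the tool is Chevalley's theorem on the image of a morphism. The
proof weakens the hypotheses in the complex case and fills a gap in the case
of $G_2$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the generation
theorems of Santos-San Martin \cite{SS}. Let $G$ be a connected semi-simple
Lie group with finite center and Lie algebra $\fg$. Let $\Gamma\subset G$ be a
set that generates a Zariski dense subgroup and contains a connected
semi-simple subgroup $G_1$. Theorems 4.13, 5.1 and 6.1 of \cite{SS} say that
$\Gamma$ generates $G$ as a semigroup in the following situations.

\begin{enumerate}
\item $\fg$ is a split real form and $G_1=G(\alpha)$ is the three-dimensional
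subgroup attached to a root $\alpha$. Here $\alpha$ is any root of
$\mathfrak{sl}(l+1,\R)$, a long root of $\mathfrak{sp}(l,\R)$ or a short root
of $G_2$.

\item $G=\Sl(n+1,\C)$ and $G_1$ is the image of the irreducible representation
of $\Sl(2,\C)$ on $\C^{n+1}$.

\item $G$ and $G_1$ are complex, and some regular real element of $\fg$ lies
in the Lie algebra of $G_1$.
\end{enumerate}

Questions of this kind come from the controllability of invariant systems; see
Jurdjevic-Kupka \cite{JK}. The proof in \cite{SS} follows a topological method
which appeared in \cite{SS0} and was later applied to $\Sl(n,\mathbb{H})$ in
\cite{RSS}. A theorem of Abels \cite{Ab} gives interior points in the
semigroup $S$ generated by $\Gamma$. If $S$ is proper, the theory of flag
types \cite{SM,ST} provides an $S$-invariant subset of an open Bruhat cell in
some flag manifold. This is then contradicted by finding noncontractible
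orbits of $G_1$, through fundamental groups of flag manifolds in the real case
and through line bundles in the complex case.

We work with the elements of $S$ themselves, and assume no result about
semigroups. A dimension count shows that some product $s_1G_1\cdots s_kG_1$,
with $s_i\in S$, has interior points (Proposition \ref{interior}). In a
complex group such a product contains a nonempty Zariski open set, so its
square is the whole group. This settles cases 2 and 3, and shows that the
regular element is not needed (Theorem \ref{complex}).

In a split real group we cancel the unipotent factors in the Bruhat
decompositions of elements of $\inte S$. This shows that if $S\neq G$, then a
matrix coefficient of some fundamental representation has no zero on $\inte S$
(Proposition \ref{coefficient}). Along a translate of a root subgroup this
coefficient is a polynomial. With one exception its degree is odd for a
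suitable translate, so it does have a zero. The exception is the
$7$-dimensional representation of $G_2$, where a zero is found by a
computation with $2\times2$ matrices. This settles case 1 (Theorem
\ref{real}). The same representation causes a gap in the argument of
\cite{SS}, which is described at the end of Section \ref{secreal}.

Several of the ideas are borrowed. The dimension count is the usual one behind
results such as those of Abels \cite{Ab} and Benoist \cite[Section 7.1]{Be}.
The complex case adapts to semigroups Chevalley's classical argument on groups
generated by irreducible sets \cite[Proposition 2.2]{Bo}. Lemma \ref{regular}
is due to San Martin \cite[Lemma 3.2]{SM}. The idea of attaching a parabolic
subgroup of the Weyl group to a semigroup is due to San Martin-Tonelli
\cite{ST}, and Proposition \ref{coefficient} is a linear form of part of their
flag type theorem, proved here directly. Finally, the degrees of our
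polynomials are the integers whose parity decides the homotopy classes in
\cite{SS}.

\section{Notation and background}

Throughout, $G$ is a connected semi-simple Lie group with finite center and
Lie algebra $\fg$. A subgroup is called Zariski dense if its image in $\Ad(G)$
is. We use this property only through the following consequence: a subspace of
$\fg$ invariant under such a subgroup is an ideal. For complex $G$ we apply
this only to complex subspaces, so either the real or the complex Zariski
topology may be taken.

When $\fg$ is a split real form, the \emph{linear group} of $\fg$ is the
connected subgroup with Lie algebra $\fg$ of the simply connected complex
group. It has finite center and acts on every finite dimensional $\fg$-module.
For this group we use the following notation and standard facts (see
\cite{Kn}).

\begin{itemize}
\item $G=KAN^+$ is an Iwasawa decomposition, $A=\exp\fa$, and $N^-$ is the
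group opposite to $N^+$. The simple roots are $\alpha_1,\ldots,\alpha_l$ and
$A^+$ is the exponential of the open positive Weyl chamber. If $a\in A^+$,
$n\in N^+$ and $\bar n\in N^-$, then $a^{-k}na^k\to1$ and
$a^k\bar na^{-k}\to1$ as $k\to+\infty$.

\item $L$ is the normalizer of $A$ in $G$, and $M$ is the centralizer of $A$
in $K$. The group $M$ is finite because $\fg$ is split. The Weyl group is
$\W=L/MA$, and $[x]\in\W$ is the class of $x\in L$. The Bruhat decomposition
gives $G=N^-LN^+$.

\item $r_i\in\W$ is the reflection defined by $\alpha_i$. For each $w\neq1$
there is an $i$ with $w\alpha_i<0$, and then $wr_i$ has smaller length than
$w$.

\item A root $\alpha$ has root space $\fg_\alpha$ and coroot
$H_\alpha^\vee\in\fa$. There is a homomorphism $\Sl(2,\R)\to G$ taking the
upper and lower unipotent triangular groups onto $\exp\fg_\alpha$ and
$\exp\fg_{-\alpha}$. It takes antidiagonal matrices to elements of $L$ that
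represent the reflection defined by $\alpha$. Its image is $G(\alpha)$. In any
other group with Lie algebra $\fg$, $G(\alpha)$ denotes the connected subgroup
with the same Lie algebra as this image.

\item $\omega_1,\ldots,\omega_l$ are the fundamental weights, so that
$r_i\omega_j=\omega_j$ for $i\neq j$. The irreducible real module with highest
weight $\omega_j$ is $V_j$, and $v_j$ is a highest weight vector. The
functional $\varphi_j\in V_j^*$ equals $1$ on $v_j$ and vanishes on the other
weight spaces. The group $N^+$ fixes $v_j$, and $N^-$ fixes $\varphi_j$.

\item The semi-simple elements are dense in $G$. Each of them is a product
$ea=ae$, where $e$ is conjugate to an element of $K$ and $a$ is conjugate to
an element of $A$ (Jordan decomposition; see \cite[Section 2]{Ko}).
\end{itemize}

\section{Semigroups containing a subgroup: Set up}

We first obtain interior points.

\begin{proposition}\label{interior}
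Let $G_1\subset G$ be a connected Lie subgroup whose Lie algebra $\fg_1$ lies
in no proper ideal of $\fg$. Let $S\supset G_1$ be a semigroup that generates
a Zariski dense subgroup. Then there are $s_1,\ldots,s_k\in S$ such that the
subset $s_1G_1\cdots s_kG_1$ of $S$ has nonempty interior in $G$.
\end{proposition}

\begin{proof}
The subspace $\sum_{s\in S}\Ad(s)\fg_1$ is invariant under $S$. Being finite
dimensional, it is invariant under the group generated by $S$. Thus it is an
ideal containing $\fg_1$, and so it equals $\fg$.

Choose a finite sequence $s_1,\ldots,s_k\in S$ for which
\[
E=\sum_{i=1}^k\Ad(s_1\cdots s_i)\fg_1
\]
has the largest possible dimension. Appending a term $s\in S$ does not enlarge
$E$, so $\Ad(s_1\cdots s_k)\Ad(s)\fg_1\subset E$. Summing over $s$ gives
$E=\fg$. Up to a right translation, $E$ is the image of the differential at
$(1,\ldots,1)$ of the map
\begin{equation}\label{product}
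G_1^k\longrightarrow G,\qquad (h_1,\ldots,h_k)\longmapsto s_1h_1\cdots s_kh_k.
\end{equation}
Hence this map is a submersion at that point.
\end{proof}

The interior of a semigroup $S$ is stable under left and right multiplication
by elements of $S$, because translations are open maps. If $\inte S$ contains
an element of finite order then it contains $1$. In that case $S=G$, since $G$
is connected. This lets us pass between locally isomorphic groups.

\begin{lemma}\label{cover}
If $S$ is a semigroup with $\inte S\neq\emptyset$ and $\Ad(S)=\Ad(G)$, then
$S=G$.
\end{lemma}

\begin{proof}
Take $u\in\inte S$ and $s\in S$ with $\Ad(s)=\Ad(u)^{-1}$. Then
$us\in\inte S$ is central, so it has finite order.
\end{proof}

\section{Split real forms and subgroups $G(\alpha)$}\label{secreal}

This section is devoted to the following result.

\begin{theorem}\label{real}
Assume that one of the following holds:
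\begin{enumerate}
\item $\fg=\mathfrak{sl}(l+1,\R)$ and $\alpha$ is any root;
\item $\fg=\mathfrak{sp}(l,\R)$ and $\alpha$ is long;
\item $\fg$ is split of type $G_2$ and $\alpha$ is short.
\end{enumerate}
If $\Gamma\subset G$ contains $G(\alpha)$ and generates a Zariski dense
subgroup, then the semigroup $S$ generated by $\Gamma$ is $G$.
\end{theorem}

Since $\fg$ is simple, Proposition \ref{interior} gives
$\inte S\neq\emptyset$. The inverse image of $\Ad(S)$ in the linear group of
$\fg$ is again a semigroup with interior points that contains $G(\alpha)$. By
Lemma \ref{cover} it suffices to show that this inverse image is the whole
group. For the rest of the section, therefore, $G$ is the linear group.

\subsection{Open semigroups and the Weyl group}

The results of this subsection hold for every split real form.

\begin{proposition}\label{coefficient}
Let $U\subset G$ be a nonempty open semigroup with $1\notin U$. Then there are
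an index $j$, a vector $v\in G\cdot v_j$ and a functional
$\varphi\in G\cdot\varphi_j$ such that $\varphi(uv)\neq0$ for all $u\in U$.
\end{proposition}

We begin by putting $U$ in good position.

\begin{lemma}\label{regular}
Some conjugate of $U$ meets $A^+$.
\end{lemma}

\begin{proof}
Take a semi-simple $u=ea\in U$. Since $e$ lies in a compact group, there are
integers $k\geq2$ with $e^{-k}$ arbitrarily close to $1$. Choose one with
$ue^{-k}\in U$. Then $a^k=u^{k-1}(ue^{-k})\in U$, so a conjugate of $U$ meets
$A$. Being open, this conjugate contains a regular element of $A$, which $L$
conjugates into $A^+$.
\end{proof}

The statement of Proposition \ref{coefficient} is invariant under conjugation
of $U$, so we may assume that there is an $a\in U\cap A^+$. Put
\[
\W_U=\{[x]:x\in U\cap L\}.
\]
This is a nonempty subsemigroup of a finite group, hence a subgroup of $\W$.

\begin{lemma}\label{weyl}
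The group $\W_U$ has the following properties.
\begin{enumerate}
\item If $x\in L$ and $U$ meets $N^-xN^+$, then $[x]\in\W_U$.
\item $\W_U$ is generated by the simple reflections that it contains.
\item $\W_U\neq\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bar nxn\in U$. For large $k$ the elements in parentheses below are
close to $a$, so they belong to $U$. Hence $U$ contains
\[
a^{k+1}\bar n^{-1}=(a\cdot a^k\bar n^{-1}a^{-k})\,a^k
\quad\text{and}\quad
n^{-1}a^{k+1}=a^k\,(a^{-k}n^{-1}a^k\cdot a).
\]
Multiplying $\bar nxn$ by these on the left and on the right, we get
$a^{k+1}xa^{k+1}\in U\cap L$. The class of this element is $[x]$.

(2) Let $w=[x]\neq1$ with $x\in U\cap L$, and choose $i$ with $w\alpha_i<0$.
For $t\neq0$ we have
\[
\begin{pmatrix}1&0\\t&1\end{pmatrix}=
\begin{pmatrix}1&1/t\\0&1\end{pmatrix}
\begin{pmatrix}0&-1/t\\t&0\end{pmatrix}
\begin{pmatrix}1&1/t\\0&1\end{pmatrix}.
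\]
Thus arbitrarily close to $1$ there are elements $nyn$ with
$n\in\exp\fg_{\alpha_i}$, $y\in L$ and $[y]=r_i$. Since $U$ is open, it
contains an element
\[
x\,nyn=(xnx^{-1})\,xy\,n .
\]
Here $xnx^{-1}\in\exp\fg_{w\alpha_i}\subset N^-$. By (1) we have
$wr_i\in\W_U$, and therefore also $r_i\in\W_U$. Induction on the length of $w$
proves the claim.

(3) The Coxeter element $w=r_1\cdots r_l$ fixes no nonzero $H\in\fa$. Indeed,
applying $r_l,\ldots,r_1$ in turn changes $H$ by one multiple of each simple
coroot. If $wH=H$, all these multiples vanish by linear independence. Then
every $r_i$ fixes $H$, so $H=0$.

Suppose that $w=[x]$ with $x\in U\cap L$. If $w$ has order $k$, then
$x^k=m\exp H$ with $m\in M$ and $H\in\fa$. Conjugation by $x$ fixes $x^k$ and
preserves both factors of $MA=M\times A$. Hence $wH=H$ and $x^k=m$. So $x$ has
finite order, which contradicts $1\notin U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coefficient}]
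By part (3) of the lemma some $r_j$ is not in $\W_U$. By (2) the group $\W_U$
then fixes $\omega_j$. Write $u\in U$ as $\bar nxn\in N^-LN^+$. By (1) we have
$[x]\omega_j=\omega_j$, so $xv_j$ is a nonzero multiple of $v_j$. Therefore
$\varphi_j(uv_j)=\varphi_j(xv_j)\neq0$.
\end{proof}

\subsection{Polynomials of odd degree}

We return to Theorem \ref{real} and suppose that $S\neq G$. Then $U=\inte S$
does not contain $1$, and $UG(\alpha)U\subset U$. So Proposition
\ref{coefficient} gives $j$, $v$ and $\varphi$ with
\begin{equation}\label{nozero}
\varphi(u_1hu_2v)\neq0\qquad\text{for all }u_1,u_2\in U,\ h\in G(\alpha).
\end{equation}

\begin{lemma}\label{parity}
If \eqref{nozero} holds, the largest eigenvalue $d$ of $H_\alpha^\vee$ on
$V_j$ is even.
\end{lemma}

\begin{proof}
Let $0\neq X\in\fg_\alpha$. By the representation theory of
$\mathfrak{sl}(2,\R)$, we have $X^d\neq0$ and $X^{d+1}=0$ on $V_j$. A matrix
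coefficient that vanishes on the open set $U$ vanishes on $G$, by analyticity.
As $V_j$ is irreducible, it follows that the vectors $u_2v$ span $V_j$ and the
functionals $\varphi\circ u_1$ span $V_j^*$. Hence we can choose
$u_1,u_2\in U$ with $\varphi(u_1X^du_2v)\neq0$. Then
\[
t\longmapsto\varphi(u_1e^{tX}u_2v)
\]
is a real polynomial of degree $d$. By \eqref{nozero} it has no real root, so
$d$ is even.
\end{proof}

In cases 1 and 2 of the theorem, $H_\alpha^\vee$ acts on the standard module
with simple eigenvalues $1$ and $-1$, all other eigenvalues being $0$. Each
$V_j$ is a faithful submodule of an exterior power of the standard module.
Hence $d=1$. This contradicts the lemma, and these two cases are proved.

\medskip
\noindent\textbf{Remark:} In these two cases the proof uses only that
$\exp\fg_\alpha\subset\Gamma$, since Proposition \ref{interior} applies to
this one-parameter group as well.

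\subsection{Short roots in $G_2$}

Let $\alpha_1$ be the long simple root and $\alpha_2$ the short one. Then
$V_1$ is the adjoint module. The module $V_2$ has dimension $7$, and its
weights are $0$ and the six short roots. For a short root $\alpha$, the values
of the short roots on $H_\alpha^\vee$ are $\pm2,\pm1,\pm1$, and those of the
long roots are $\pm3,\pm3,0,0$. So $d=3$ on $V_1$, and Lemma \ref{parity}
leaves only $j=2$. To exclude it we use the following fact.

\begin{lemma}\label{matrices}
Let $p,q,b,c$ be invertible real $2\times2$ matrices with $p$ and $q$
symmetric, $\det p=\det b$ and $\det q=\det c$. Then the function
\[
f(h)=\tr(phqh^T)-\tr(bhc)
\]
has a zero on $\Sl(2,\R)$.
\end{lemma}

\begin{proof}
It suffices to find $h$ with $|\tr(phqh^T)|\leq|\tr(bhc)|$, because then
$f(h)f(-h)\leq0$ and $\Sl(2,\R)$ is connected. Substituting $h_1hh_2$ for $h$,
with $h_1,h_2\in\Sl(2,\R)$, replaces $p,q,b,c$ by $h_1^Tph_1$, $h_2qh_2^T$,
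$bh_1$, $h_2c$. This preserves the hypotheses.

If one of $p,q$ is indefinite, we can in this way make its diagonal entries
zero and make the other matrix diagonal. Then $\tr(pq)=0$ and $h=1$ works.

If both are definite, we can make them scalar, say $p=\lambda I$ and
$q=\mu I$. Then $\det(cb)=\lambda^2\mu^2>0$. By the polar decomposition there
is a rotation $h$ for which $hcb$ is symmetric and positive definite. For this
$h$,
\[
\tr(bhc)=\tr(hcb)\geq2\sqrt{\det(cb)}=2|\lambda\mu|=|\tr(phqh^T)|.\qedhere
\]
\end{proof}

Let $\Sl(2,\R)$ act on $V_2$ through $G(\alpha)$. The eigenvalues listed above
show that $V_2$ is a sum of irreducible modules of dimensions $3$, $2$ and
$2$. So we may identify it with the space of pairs $(q,c)$ of real $2\times2$
matrices, with $q$ symmetric, under the action
\[
h\cdot(q,c)=(hqh^T,hc).
\]
The group $G$ preserves a nondegenerate quadratic form $Q$ on $V_2$. The two
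components are orthogonal for $Q$, since $h=-I$ acts on them with opposite
signs. On each component $Q$ is a multiple of the determinant, by homogeneity,
because the orbit of $I$ is open in the hypersurface $\det=1$. After rescaling
$Q$ and the first column of $c$ we have
\[
Q(q,c)=\det q-\det c .
\]
The associated invariant bilinear form is
\[
B\bigl((q',c'),(q,c)\bigr)=\tr(\adj(q')\,q)-\tr(\adj(c')\,c),
\]
where $\adj$ denotes the adjugate matrix.

Under $B$ the functional $\varphi_2$ corresponds to a lowest weight vector,
which $L$ carries to a highest weight vector. Thus $\varphi=B(v',\cdot)$,
where both $v$ and $v'$ lie in orbits of highest weight vectors. The form $Q$
vanishes on these orbits, because vectors of nonzero weight are isotropic. The
orbits have dimension at least $6$, since $\fg\cdot v_2$ contains $v_2$ and
the lines $\fg_{-\beta}\cdot v_2$ for the five positive roots
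$\beta\neq\alpha_1$. On the other hand, the set $\{\det q=\det c=0\}$ has
dimension $2+3=5$. Since $U$ is open, we can choose $u_1,u_2\in U$ such that
$u_2v=(q,c)$ and $u_1^{-1}v'=(q',c')$ lie outside this set. Then
$\det q=\det c\neq0$ and $\det q'=\det c'\neq0$, and
\[
\varphi(u_1hu_2v)=B(u_1^{-1}v',hu_2v)
=\tr(\adj(q')\,hqh^T)-\tr(\adj(c')\,hc).
\]
For $2\times2$ matrices the adjugate preserves symmetry and determinants. So
by Lemma \ref{matrices} this expression vanishes for some $h$. This
contradicts \eqref{nozero} and completes the proof of Theorem \ref{real}.

\medskip
\noindent\textbf{Remark:} In Section 4.3 of the arXiv version of \cite{SS},
the dominant short root of $G_2$ is taken to be $\alpha_1+3\alpha_2$. That
root is long. The dominant short root is
$\bar\mu=\alpha_1+2\alpha_2=\omega_2$, and $\omega_2(H_{\bar\mu}^\vee)=2$. By
the criterion of \cite[Proposition 4.12]{SS}, the orbit of $G(\bar\mu)$
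through the origin of the corresponding flag manifold is null homotopic. So
the argument given there does not cover this flag manifold, although the
statement is correct, as shown above.

\section{Complex semi-simple subgroups}

For complex groups we need only Proposition \ref{interior} and two standard
facts (see \cite[Chapters AG and II]{Bo}). First, a connected complex
semi-simple Lie group is a linear algebraic group, irreducible as a variety,
and its connected complex semi-simple subgroups are algebraic. Second, by
Chevalley's theorem, if a morphism between irreducible complex varieties has
Zariski dense image, then the image contains a nonempty Zariski open set.

\begin{theorem}\label{complex}
Let $\fg_1\subset\fg$ be complex semi-simple Lie algebras, with corresponding
connected groups $G_1\subset G$. Assume that $\fg_1$ lies in no proper ideal
of $\fg$. If $\Gamma\subset G$ contains $G_1$ and generates a Zariski dense
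subgroup, then the semigroup $S$ generated by $\Gamma$ is $G$.
\end{theorem}

\begin{proof}
Take $s_1,\ldots,s_k$ as in Proposition \ref{interior}. The map
\eqref{product} is a morphism whose image lies in $S$. The image has interior
points, so it is Zariski dense. Hence $S$ contains a nonempty Zariski open set
$\Omega$. For any $g\in G$ the Zariski open sets $\Omega$ and $g\Omega^{-1}$
meet, because $G$ is irreducible. Therefore $g\in\Omega\Omega\subset S$.
\end{proof}

Theorems 5.1 and 6.1 of \cite{SS} are special cases.

\begin{corollary}
The conclusion of Theorem \ref{complex} holds when
\begin{enumerate}
\item $G=\Sl(n+1,\C)$, $n\geq1$, and $\fg_1$ is the image of the irreducible
representation of $\mathfrak{sl}(2,\C)$ on $\C^{n+1}$; or
\item $\fg_1\subset\fg$ are complex semi-simple and $\fg_1$ contains a regular
real element $H$ of $\fg$.
\end{enumerate}
\end{corollary}

\begin{proof}
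In the first case $\fg$ is simple and $\fg_1\neq0$. In the second case no root
vanishes on $H$, so $H$ has a nonzero component in every simple ideal. In both
cases $\fg_1$ lies in no proper ideal.
\end{proof}

\noindent\textbf{Remark:} The hypothesis on ideals in Theorem \ref{complex} is
necessary. If it fails, $G_1$ has trivial image in some simple quotient of
$G$. The inverse image of a countable dense subgroup of that quotient is then
a proper Zariski dense subgroup containing $G_1$.

\end{document}
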